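# Uncoded broadcasting of correlated Gaussians: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bross, Lapidoth and Tinguely proved that uncoded transmission of a bivariate Gaussian source over a Gaussian broadcast channel is optimal below an explicit signal-to-noise threshold. We give a short, self-contained proof of their full theorem. It assumes no entropy power inequality and uses neither a rate–distortion function nor an auxiliary noisy source. The threshold appears as the sign of one coefficient in an identity for quadratic forms in two variables.

## 1. The theorem

The source vectors $S_1,S_2\in\mathbb R^n$ consist of $n$ independent pairs of centered jointly Gaussian variables, with variances $\sigma^2$ and correlation $\rho\in[0,1)$. An encoder sends $X=f(S_1,S_2)\in\mathbb R^n$, where $\mathbb E\|X\|^2\le nP$ and $P>0$. Receiver $i$ observes
$$Y_i=X+Z_i,\qquad Z_i\sim\mathcal N(0,N_iI_n),\qquad 0<N_1<N_2,$$
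with noise independent of the source. Its estimate $\hat S_i(Y_i)$ has distortion $d_i=\frac1n\mathbb E\|S_i-\hat S_i\|^2$. A pair $(D_1,D_2)$ is *achievable* if some sequence of codes has $\limsup_{n\to\infty}d_i\le D_i$ for $i=1,2$.

The *uncoded scheme* with weights $(\alpha,\beta)$ sends $\alpha S_1+\beta S_2$, scaled to power $P$, and decodes by conditional expectation. Its distortions are denoted by $D_1^{\rm u},D_2^{\rm u}$.

**Theorem** (Bross, Lapidoth and Tinguely [1]). *Let $(D_1,D_2)$ be achievable, and suppose that $P/N_1\le\Gamma$, where*
$$\Gamma=\begin{cases}\dfrac{\sigma^4(1-\rho^2)-2D_1\sigma^2(1-\rho^2)+D_1^2}{D_1\big(\sigma^2(1-\rho^2)-D_1\big)}&\text{if }0<D_1<\sigma^2(1-\rho^2),\\[3mm]+\infty&\text{otherwise.}\end{cases}$$
*Then some uncoded scheme with $\alpha,\beta\ge0$ has $D_1^{\rm u}\le D_1$ and $D_2^{\rm u}\le D_2$.*

By scaling, we take $\sigma^2=1$ from now on.

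## 2. Earlier proofs and what is new

**Earlier work.** The original proof [1] gives $S_2$ to Receiver 1 and applies the conditional entropy power inequality (EPI), as in Bergmans's converse [6]. It also needs the explicit bivariate Gaussian rate–distortion function, a two-parameter family of outer bounds, and an analysis of the boundary of the distortion region. Tian, Diggavi and Shamai [2] determined the whole region and showed that the threshold is sharp. Below the threshold they rely on [1].

Song, Chen and Tian [3] found a shorter converse. It combines the conditional EPI with auxiliary sources, obtained by adding correlated Gaussian noises to $S_1,S_2$ in the manner of Ozarow [7]. Khezeli and Chen [5] derived the outer bound from a separation theorem for broadcast channels with side information.

The simplest earlier proof that I know is the two-receiver case of Tian, Chen, Diggavi and Shamai [4, Theorem 1]. It also uses the conditional EPI and auxiliary sources. It solves the equality conditions for the covariance matrix of the added noises, and concludes optimality when that matrix is positive semidefinite.

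**What is new.** The proof below dispenses with both tools of [3, 4].

1. *No auxiliary source is constructed.* We compare an arbitrary encoder with an uncoded one on the original source. The difference of their estimation errors is a quadratic form, and the one-line identity (9) for this form produces the threshold.
2. *The EPI is not assumed.* We split $Y_1$ into $m$ exchangeable pieces so that observing $k$ of them is equivalent to observing $Y_2$. The needed comparison of the two receivers then follows because conditioning reduces entropy.

The only facts about differential entropy that we use are the chain rule, linear changes of variables, that conditioning reduces entropy, and that Gaussians maximize entropy for a given second moment.

**Credit.** Conditioning on $S_2$ and bounding a linear residual comes from [1]. Fixing an uncoded scheme and making each inequality tight for it is the viewpoint of [4, 8].

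The inequality in the Lemma below is known: it is a linear form of the EPI with one Gaussian summand. Its usual proofs go through Fisher information, Gaussian perturbation, the sharp Young inequality or transport maps (see [9]). Our proof uses the concavity argument behind Han's inequality [10]. Kamath and Nair [11] used a closely related symmetry argument for sums of i.i.d. variables. A reader who grants the conditional EPI gets the Lemma from concavity of the logarithm and may skip its proof.

## 3. Splitting an observation

Logarithms are natural. Write $g(v)=\frac n2\log(2\pi e v)$ for the entropy of $\mathcal N(0,vI_n)$.

**Lemma.** *Let $Y\in\mathbb R^n$ have a finite second moment, and let $S$ be a random vector with $h(Y|S)$ finite. Let $Z\sim\mathcal N(0,\nu I_n)$, $\nu>0$, be independent of $(Y,S)$. Then for every $v>0$,*
$$h(Y+Z\mid S)-g(v+\nu)\ \ge\ \frac{v}{v+\nu}\,\big[h(Y\mid S)-g(v)\big].$$

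*Proof.* Both sides are continuous in $v$, so we may assume that $v/(v+\nu)=k/m$ with integers $0<k<m$. Take independent $G_1,\dots,G_m\sim\mathcal N(0,vI_n)$, independent of $(Y,S)$, and let $\bar G_j$ be the average of the first $j$. Put
$$B_j=\frac{Y}{\sqrt m}+G_j-\bar G_m,\qquad H_j=h(B_1,\dots,B_j\mid S)-j\,g(v),\qquad H_0=0.$$

Apply to $(B_1,\dots,B_j)$ an orthogonal $j\times j$ matrix with first row $(1,\dots,1)/\sqrt j$. This preserves entropy. The first output is
$$\sqrt{j/m}\,\big(Y+Z^{(j)}\big),\qquad Z^{(j)}=\sqrt m\,(\bar G_j-\bar G_m)\sim\mathcal N\big(0,(m/j-1)vI_n\big).$$
Every other row sums to zero, so it cancels the common term $Y/\sqrt m-\bar G_m$. The other $j-1$ outputs are therefore independent $\mathcal N(0,vI_n)$ vectors. They are uncorrelated with $\bar G_j$ and $\bar G_m$, and hence independent of $(Y,S,Z^{(j)})$. Thus
$$H_j=h(Y+Z^{(j)}\mid S)-g(vm/j).$$
In particular $H_j$ is finite, and the Lemma says that $H_k\ge\frac km H_m$.

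The pieces $B_j$ are exchangeable given $S$, so
$$h(B_{j+1}\mid B_1,\dots,B_j,S)\le h(B_{j+1}\mid B_2,\dots,B_j,S)=h(B_j\mid B_1,\dots,B_{j-1},S).$$
Hence $j\mapsto H_j$ is concave. Since $H_0=0$, this gives $H_k\ge\frac kmH_m$. ∎

## 4. Comparing a code with an uncoded scheme

Write $\rho=\cos\theta$ with $0<\theta\le\pi/2$. For $\varphi\in[0,\theta]$ put
$$c_1=\cos\varphi,\quad s_1=\sin\varphi,\quad c_2=\cos(\theta-\varphi),\quad s_2=\sin(\theta-\varphi).$$
These four numbers are nonnegative. Since $c_1c_2-s_1s_2=\rho$, the equations
$$S_1=c_1T+s_1W,\qquad S_2=c_2T-s_2W$$
define independent standard Gaussian vectors $T,W\in\mathbb R^n$. Here $T=(s_2S_1+s_1S_2)/\sin\theta$, so $X=\sqrt P\,T$ is the uncoded scheme with $(\alpha,\beta)=(s_2,s_1)$.

Let $\varepsilon_i=N_i/(P+N_i)$ and $\varepsilon=\varepsilon_1$. Under this scheme, given $Y_i$, the vectors $T$ and $W$ are independent Gaussians with covariances $\varepsilon_iI_n$ and $I_n$. Hence
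$$D_i^{\rm u}(\varphi)=\varepsilon_ic_i^2+s_i^2,$$
and the per-letter covariance of $S_1$ and $S_2$ given $Y_1$ is
$$K=K(\varphi)=\varepsilon c_1c_2-s_1s_2 .$$

We show that when $K\ge0$, no code lies below the tangent to the uncoded distortion curve at $\varphi$.

**Proposition.** *If $K(\varphi)\ge0$, then every code, of any blocklength, satisfies*
$$(P+N_1)\,s_2c_2\,\big(d_1-D_1^{\rm u}(\varphi)\big)+(P+N_2)\,s_1c_1\,\big(d_2-D_2^{\rm u}(\varphi)\big)\ \ge\ 0.\tag{1}$$

*Proof.* Fix a code. A star marks a quantity evaluated under the uncoded encoder $X=\sqrt P\,T$ instead. For $A=aT+bW$ define
$$M_i(A)=\tfrac1n\mathbb E\big\|A-\mathbb E[A|Y_i]\big\|^2,\qquad Q_i(A)=M_i(A)-M_i^*(A),$$
so that $M_i^*(A)=\varepsilon_ia^2+b^2$. Conditional expectation is linear, so $Q_i$ is a quadratic form in $(a,b)$. It also minimizes squared error, so
$$Q_i(S_i)\le d_i-D_i^{\rm u}(\varphi).\tag{2}$$

For entropies, write $\Delta(\cdot)=\frac2n[h(\cdot)-h^*(\cdot)]$. All entropies below are finite, by the chain rule and because $g(N_i)\le h(Y_i|V)\le g(P+N_i)$ for every function $V$ of the source. The hypothesis $K\ge0$ is used only in Step 3.

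**Step 1: one receiver.** The maximum-entropy bounds $h(Y_i)\le g(P+N_i)$ and $h(A|Y_i)\le g(M_i(A))$ are equalities for the uncoded encoder. Also $h(Y_i|A)=h(Y_i)+h(A|Y_i)-h(A)$, and $h(A)$ does not depend on the encoder. So for $A\ne0$,
$$\Delta(Y_i|A)\ \le\ \Delta(A|Y_i)\ \le\ \log\frac{M_i(A)}{M_i^*(A)}\ \le\ \frac{Q_i(A)}{M_i^*(A)}.\tag{3}$$

For $A=T$ the left side is nonnegative, since $h(Y_i|T)\ge h(Z_i)=h^*(Y_i|T)$. Also $M_i(W)\le1=M_i^*(W)$. Therefore
$$Q_i(T)\ge0\ge Q_i(W).\tag{4}$$
In words, no encoder conveys $T$ better than the uncoded one (Goblick's theorem [12]), and none conveys $W$ worse.

**Step 2: linking the receivers.** Let
$$R=s_2T+\varepsilon c_2W.$$
The pair $(R,S_2)$ determines the source, because $s_2^2+\varepsilon c_2^2>0$. Expanding $h(Y_1,R|S_2)$ in two ways thus gives
$$h(Y_1|S_2)+h(R|Y_1,S_2)=h(R|S_2)+h(Z_1).$$
The right side does not depend on the encoder.

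Next, $h(R|Y_1,S_2)\le h(R|Y_1)$. This is an equality for the uncoded encoder: there, given $Y_1$, the vectors $R$ and $S_2$ are jointly Gaussian with cross-covariance $(\varepsilon s_2c_2-\varepsilon c_2s_2)I_n=0$. With (3), we obtain
$$\Delta(Y_1|S_2)=-\Delta(R|Y_1,S_2)\ \ge\ -\Delta(R|Y_1)\ \ge\ -\frac{Q_1(R)}{M_1^*(R)}.\tag{5}$$

Put $v_i=N_i+Ps_2^2$. Given $S_2$, the vector $T$ has covariance $s_2^2I_n$, so $h^*(Y_i|S_2)=g(v_i)$. The pair $(Y_2,S_2)$ has the law of $(Y_1+Z,S_2)$, where $Z$ is independent Gaussian noise of variance $\nu=N_2-N_1$. The Lemma with $v=v_1$ therefore says that
$$\Delta(Y_2|S_2)\ge\frac{v_1}{v_2}\,\Delta(Y_1|S_2).\tag{6}$$

Chaining (3), (6) and (5) gives
$$\frac{Q_2(S_2)}{M_2^*(S_2)}\ \ge\ -\frac{v_1}{v_2}\,\frac{Q_1(R)}{M_1^*(R)}.\tag{7}$$
Since $M_2^*(S_2)=v_2/(P+N_2)$ and $M_1^*(R)=\varepsilon(s_2^2+\varepsilon c_2^2)=\varepsilon v_1/(P+N_1)$, this reads
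$$(P+N_1)\,Q_1(R)+\varepsilon(P+N_2)\,Q_2(S_2)\ge0.\tag{8}$$

**Step 3: from $R$ to $S_1$.** Expand $Q_1(R)$ and $Q_1(S_1)$ in the basis $T,W$. The cross terms cancel in the following combination:
$$\varepsilon s_2c_2\,Q_1(S_1)-s_1c_1\,Q_1(R)=K\,\big[c_1s_2\,Q_1(T)-\varepsilon s_1c_2\,Q_1(W)\big].\tag{9}$$
The bracket is nonnegative by (4). So $K\ge0$ implies $s_1c_1Q_1(R)\le\varepsilon s_2c_2Q_1(S_1)$. Multiply (8) by $s_1c_1/\varepsilon$, insert this bound, and use (2). The result is (1). ∎

## 5. Proof of the theorem

Let $(D_1,D_2)$ be achievable, with $P/N_1\le\Gamma$. Our bounds on $(d_1,d_2)$ are linear, with nonnegative coefficients that do not depend on $n$. They therefore hold for $(D_1,D_2)$ as well.

**Choosing $\varphi$.** We have $T=S_1$ at $\varphi=0$ and $T=S_2$ at $\varphi=\theta$. So (2) and (4) give
$$D_1\ge D_1^{\rm u}(0),\qquad D_2\ge D_2^{\rm u}(\theta).$$
If $D_1\ge D_1^{\rm u}(\theta)$, the scheme with $\varphi=\theta$ proves the theorem. Otherwise, by continuity, there is $\varphi\in[0,\theta)$ with $D_1^{\rm u}(\varphi)=D_1$. It remains to show that $D_2\ge D_2^{\rm u}(\varphi)$.

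**The threshold condition says that $K(\varphi)\ge0$.** From $D_1=\varepsilon c_1^2+s_1^2$ we get
$$1-D_1=(1-\varepsilon)c_1^2,\qquad D_1-\varepsilon=(1-\varepsilon)s_1^2.$$
Substituting $c_2=\rho c_1+s_1\sin\theta$ and $s_2=c_1\sin\theta-\rho s_1$ into $K$ gives
$$K=\rho D_1-(1-\varepsilon)s_1c_1\sin\theta=\rho D_1-\sqrt{(1-\rho^2)(1-D_1)(D_1-\varepsilon)}.$$
Comparing the squares of the two terms, $K\ge0$ is equivalent to
$$D_1(1-\rho^2-D_1)\le\varepsilon(1-\rho^2)(1-D_1).$$
If $D_1\ge1-\rho^2$, this holds because the left side is at most $0$ and $D_1\le1$. If $D_1<1-\rho^2$, it reads
$$1+\frac P{N_1}=\frac1\varepsilon\le\frac{(1-\rho^2)(1-D_1)}{D_1(1-\rho^2-D_1)}=1+\Gamma,$$
which is the hypothesis.

**Conclusion.** If $\varphi>0$, then $s_1c_1>0$ and the first term of (1) vanishes. Hence $D_2\ge D_2^{\rm u}(\varphi)$.

At the endpoint $\varphi=0$ there are two cases.

- If $\rho>0$, then $K(0)=\varepsilon\rho>0$. For all small $\psi>0$ we thus have $K(\psi)>0$ and $D_1\le D_1^{\rm u}(\psi)$. Applying (1) at $\psi$ gives $D_2\ge D_2^{\rm u}(\psi)$. Now let $\psi\downarrow0$.
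- If $\rho=0$, then $s_2=1$ and $c_2=0$, so $R=S_1$. Then (8) and (2) give $D_2\ge D_2^{\rm u}(0)$ directly.

In every case the weights $(\alpha,\beta)=(\sin(\theta-\varphi),\sin\varphi)$ satisfy the theorem. ∎

## References

1. S. Bross, A. Lapidoth and S. Tinguely, "Broadcasting correlated Gaussians," *IEEE Trans. Inf. Theory* 56 (2010). arXiv:0710.5376.
2. C. Tian, S. Diggavi and S. Shamai, "The achievable distortion region of sending a bivariate Gaussian source on the Gaussian broadcast channel," *IEEE Trans. Inf. Theory* 57 (2011). arXiv:1006.0644.
3. L. Song, J. Chen and C. Tian, "Broadcasting correlated vector Gaussians," *IEEE Trans. Inf. Theory* 61 (2015). arXiv:1503.02927.
4. C. Tian, J. Chen, S. Diggavi and S. Shamai, "Matched multiuser Gaussian source channel communications via uncoded schemes," *IEEE Trans. Inf. Theory* 63 (2017). arXiv:1502.05428.
5. K. Khezeli and J. Chen, "A source-channel separation theorem with application to the source broadcast problem," *IEEE Trans. Inf. Theory* 62 (2016). arXiv:1602.02294.
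6. P. Bergmans, "A simple converse for broadcast channels with additive white Gaussian noise," *IEEE Trans. Inf. Theory* 20 (1974).
7. L. Ozarow, "On a source-coding problem with two channels and three receivers," *Bell Syst. Tech. J.* 59 (1980).
8. M. Gastpar, B. Rimoldi and M. Vetterli, "To code, or not to code: lossy source-channel communication revisited," *IEEE Trans. Inf. Theory* 49 (2003).
9. O. Rioul, "Information theoretic proofs of entropy power inequalities," arXiv:0704.1751; and "Yet another proof of the entropy power inequality," arXiv:1606.05969.
10. T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Information and Control* 36 (1978).
11. S. Kamath and C. Nair, "The strong data processing constant for sums of i.i.d. random variables," *Proc. IEEE ISIT*, 2015.
12. T. J. Goblick, "Theoretical limitations on the transmission of data from analog sources," *IEEE Trans. Inf. Theory* 11 (1965).
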